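\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Variation of the maximal function on lattices and domains]{The variation of the centered Hardy-Littlewood maximal function on the integer lattice and on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centered maximal operator on $\Z^d$ associated to euclidean balls, or to $\ell_p$ balls with $1<p<\infty$, satisfies $\Var(Mf)\le C\Var(f)$ in every dimension. This answers, for these balls, the lattice form of the endpoint question of Haj\l asz and Onninen. The proof compares $M$ with the maximal operator on $\R^d$, for which the bound was recently obtained by Long. No such comparison holds in general: For each $d\ge3$ we construct a $C^\infty$ norm for which the bound is true on $\R^d$ and false on $\Z^d$. We also show that the local centered operator on an arbitrary open set $\Omega$ satisfies $\|\nabla M_\Omega f\|_{L^1(\Omega)}\le C_d\|\nabla f\|_{L^1(\Omega)}$.
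\end{abstract}

\maketitle

\section{Introduction.}

The action of the Hardy-Littlewood maximal operator on first derivatives has been much studied since J. Kinnunen \cite{Ki} proved that it is bounded on $W^{1,p}(\R^d)$ for $p>1$; see the survey \cite{Ca}. His argument dominates the gradient of the maximal function by the maximal function of the gradient, and so it gives nothing when $p=1$. Haj\l asz and Onninen \cite{HaOn} asked what happens at this endpoint. Positive answers appear in \cite{Ta}, \cite{AlPe} and \cite{Ku} for the line, in \cite{Lu} for the uncentered operator on radial functions, and in \cite{We} for uncentered cubes. For the centered operator, the case of planar disks was settled in \cite{OA}. Z. Long \cite{Lo} then obtained the bound in all dimensions $d\ge2$, for every convex body with $C^{1,\theta}$ boundary.

Here we consider the endpoint question in two other settings, the lattice $\Z^d$ and the open subsets of $\R^d$. On the lattice, the problem is to decide whether
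$$\Var(Mf)\le C\Var(f).$$
When $d=1$ this is due to Bober, Carneiro, Hughes and Pierce \cite{BCHP} in the uncentered case, and to Temur \cite{Te} in the centered case; see also \cite{BiWe} for the passage from $\R$ to $\Z$. When $d\ge2$, the best bound for $\Var(Mf)$ known to us is the theorem of Carneiro and Hughes \cite{CaHu}, according to which $\Var(Mf)\le C\|f\|_{\ell^1}$ for every convex body. Sharp constants in this inequality are studied in \cite{Ma}, and estimates for the $\ell^q$ norm of the gradient, $q>1$, in \cite{CaMa}. Note that for the indicator function of a cube of side $n$, $\|f\|_{\ell^1}$ exceeds $\Var(f)$ by a factor of order $n$.

It turns out that the answer depends on the norm. It is positive, in every dimension, for euclidean balls, for $\ell_p$ balls with $1<p<\infty$, and more generally for norms that are uniformly convex and uniformly smooth of power type, cf. Corollary \ref{main}. On the other hand, for $d\ge3$ there is a $C^\infty$ norm, and a function which is constant outside two points, whose maximal function has infinite variation, cf. Theorem \ref{counter}. Thus $\|f\|_{\ell^1}$ cannot be replaced by $\Var(f)$ in the generality of \cite{CaHu}, and the lattice inequality is not a formal consequence of the continuous one.

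The method comes from the work of Aldaz, Colzani and P\'erez L\'azaro \cite{ACP} on moduli of continuity. To compare the maximal function at two points, they do not just translate a ball. They translate and dilate it, and then choose the best dilation. In their local one dimensional theorem, the choice leaves one endpoint of the interval fixed. We use the same freedom to make two spheres agree at a point of our choice. On the lattice, this is the point of the sphere near which the variation of $f$ concentrates; for most centers there is essentially at most one such point. In a domain, it is the point closest to the boundary.

Section 2 contains the definitions, Long's theorem and the counterexample. The comparison between $\Z^d$ and $\R^d$, Theorem \ref{transfer}, is proven in Section 3. The last section deals with the local operator of Kinnunen and Lindqvist \cite{KiLi}, who proved its boundedness on $W^{1,p}(\Omega)$ for $p>1$. We obtain the gradient bound for $p=1$, with no assumptions on $\Omega$ and a constant that depends only on $d$, cf. Theorem \ref{local}. We point out that Corollary \ref{main} and Theorem \ref{local} use the theorem of the preprint \cite{Lo}, which is not reproved here. Theorems \ref{counter} and \ref{transfer} are independent of it.

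\section{Definitions and global results for smooth norms.}

Throughout, $d\ge2$, $N$ is a norm on $\R^d$, $B(x,r)$ is the closed ball defined by $N$, and $|\cdot|$ denotes both euclidean length and Lebesgue measure. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $d$ and $N$.

\begin{definition}
Given $f:\Z^d\to\R$, we write
$$|\nabla f|(y):=\sum_{i=1}^d|f(y+e_i)-f(y)|,\qquad \Var(f):=\sum_{y\in\Z^d}|\nabla f|(y).$$
For $x\in\R^d$, $Af(x,r)$ is the average of $f$ over $B(x,r)\cap\Z^d$, when this set is not empty. For $F\in L^1_{loc}(\R^d)$, $\cA F(x,r)$ is the average of $F$ over $B(x,r)$. The maximal functions on $\Z^d$ and on $\R^d$ are
$$Mf(x):=\sup_{r>0}A|f|(x,r),\qquad \cM F(x):=\sup_{r>0}\cA|F|(x,r).$$
We shall also use the signed version $\cM^\natural F(x):=\sup_{r>0}\cA F(x,r)$.
\end{definition}

The next result is from \cite{Lo}. For euclidean disks it is due to \cite{OA}.

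\begin{theorem}\label{long} {\bf (Z. Long)}.
Suppose that the unit ball of $N$ has $C^{1,\theta}$ boundary for some $\theta\in(0,1]$. If $F\in W^{1,1}(\R^d)$, then $\cM F\in W^{1,1}_{loc}(\R^d)$ and $\|\nabla\cM F\|_1\lesssim\|\nabla F\|_1$.
\end{theorem}

We need the following extension to signed averages.

\begin{corollary}\label{signed}
Let $N$ be as in Theorem \ref{long}. Suppose either that $F\in W^{1,1}(\R^d)$ is compactly supported and bounded below, or that $F$ is Lipschitz and $\nabla F\in L^1$. Then $\cM^\natural F\in W^{1,1}_{loc}(\R^d)$ and $\|\nabla\cM^\natural F\|_1\lesssim\|\nabla F\|_1$.
\end{corollary}

\begin{proof}
In the first case we may assume that $F\ge-1$. We place many copies of $F$ on a plateau. Let $\varepsilon>0$, let $T$ and $n$ be large integers, and set $\Gamma:=T\{-n,\dots,n\}^d$. Choose a compactly supported Lipschitz function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-T(n+1),T(n+1)]^d$, and such that $\|\nabla\chi\|_1\lesssim(Tn)^{d-1}$. Then
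$$G:=\chi+\sum_{a\in\Gamma}F(\cdot-a)\ge0.$$
Let $a\in\Gamma$ and $x\in a+[-T/4,T/4]^d$. If $r\le cT$, with $c$ small, then $G-1=F(\cdot-a)$ on $B(x,r)$. If $r>cT$, the averages of both functions over $B(x,r)$ are at most $CT^{-d}\|F\|_1$, which is below $\varepsilon$ for $T$ large. Hence $\max\{\cM G(x)-1,\varepsilon\}=\Phi_\varepsilon(x-a)$, where $\Phi_\varepsilon:=\max\{\cM^\natural F,\varepsilon\}$. By Theorem \ref{long},
$$(2n+1)^d\int_{[-T/4,T/4]^d}|\nabla\Phi_\varepsilon|\lesssim(2n+1)^d\|\nabla F\|_1+(Tn)^{d-1}.$$
Letting $n\to\infty$ and then $T\to\infty$, we see that $\Phi_\varepsilon\in W^{1,1}_{loc}$ and $\|\nabla\Phi_\varepsilon\|_1\lesssim\|\nabla F\|_1$. For $\varepsilon'<\varepsilon$, $\nabla\Phi_\varepsilon$ is the restriction of $\nabla\Phi_{\varepsilon'}$ to $\{\cM^\natural F>\varepsilon\}$, so the gradients converge in $L^1$ as $\varepsilon\downarrow0$. Since $\cM^\natural F\ge0$, the result follows.

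In the second case, by the Sobolev inequality we may subtract a constant and assume that $F\in L^{d/(d-1)}$. Being Lipschitz, $F$ then vanishes at infinity. The functions $\operatorname{sgn}(F)(|F|-1/n)^+$ have compact support and converge uniformly to $F$. As $\cM^\natural F$ is Lipschitz, it is enough to use the first case and the lower semicontinuity of the variation.
\end{proof}

On the lattice, smoothness of the norm is not enough. The reason is that $M$ detects which of two points is closer to the center, no matter how small the difference in distance is.

\begin{theorem}\label{counter}
Let $d\ge3$. There is a norm on $\R^d$, of class $C^\infty$ away from the origin, such that $f:=1+\delta_0-\delta_{-e_d}$ satisfies $\Var(Mf)=\infty$. For this norm, $\Var(Mg)/\Var(g)$ is also unbounded on the finitely supported functions $g\ge0$.
\end{theorem}

\begin{proof}
First we find an open set $O\subset(0,1)$, and a set $\mathcal P$ of primes with $\sum_{n\in\mathcal P}1/n=\infty$, having the following property. For each $n\in\mathcal P$ there are at least $n/2$ integers $m\in[1,n-2]$ such that exactly one of $m/n$, $(m+1)/n$ belongs to $O$.

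We proceed in stages. Suppose we have chosen finitely many primes, and a finite union $O'$ of open intervals with $|O'|<1/4$. For all large $n$, at least $n/2$ of the above pairs lie outside $O'$. Select finitely many new primes that large, with sum of reciprocals at least $1$. For each new prime $n$ and each even $m\in(0,n)$, add to $O'$ a small open interval about $m/n$. The fractions $m/n$ with $n$ prime and $0<m<n$ are all distinct. So we can keep the total measure below $1/4$, and make the new intervals avoid every such fraction with $m$ odd and $n$ among the primes chosen so far. The union over all stages is $O$.

Write $x=(x',t)\in\R^{d-1}\times\R$ and $\rho=|x'|$. Let $\varphi$ be a smooth probability density supported in $(1/2,1)$, with mean $\lambda_0$. The norm
$$N_0(x):=\int\max\{\rho,\lambda|t|\}\varphi(\lambda)\,d\lambda$$
is smooth away from $0$. It equals $\rho$ if $|t|\le\rho$, and $\lambda_0|t|$ if $|t|\ge2\rho$. Choose $b,\chi_0,\chi\in C_c^\infty(\R)$ with $\{b\ne0\}=O$, $\chi_0=1$ on $[1,d]$, and $\chi$ even and equal to $1$ on $[-2,2]$. Set $\beta(x'):=b(x_2/x_1)\chi_0(\rho^2/x_1^2)$, extended by zero to $x_1=0$, and
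$$N(x)^2:=\tfrac12\rho^2+\tfrac12N_0(x)^2+\varepsilon\,\beta(x')^2\,t^2\chi(t/\rho)^2.$$
This function is even, homogeneous of degree two, and smooth and positive away from $0$. We check its convexity at points with $|x|=1$. If $|t|\ge2\rho$, the first two terms form a positive definite quadratic form, which dominates the Hessian of the third for $\varepsilon$ small. If $|t|\le2\rho$, the Hessian of the first two terms in the direction $v=(v',v_d)$ is at least $|v'|^2$. That of $\beta^2t^2$ is
$$2\beta^2v_d^2+8\beta t\,v_d\,\nabla\beta\cdot v'+t^2D^2(\beta^2)(v',v')\ge-C|v'|^2,$$
by completing the square. So $N$ is a norm for $\varepsilon>0$ small, and $N^2=\rho^2+\varepsilon\beta^2t^2$ when $|t|\le\rho$.

Now let $x=(n,m,x_3,\dots,x_d)\in\Z^d$, with $0<m<n$ and $0\le x_i<n$ for $i\ge3$. If $m/n\notin O$, then $x$ is equidistant from $0$ and $-e_d$, so $Mf(x)=1$. If $m/n\in O$, then $x$ is strictly closer to $0$, so $Mf(x)-1\gtrsim n^{-d}$. Summing over edges in the direction $e_2$, we get
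$$\Var(Mf)\gtrsim\sum_{n\in\mathcal P}n\cdot n^{d-2}\cdot n^{-d}=\infty.$$

Finally, with $T,n,\Gamma$ as in the preceding proof, let $g$ be the indicator function of $[-T(n+1),T(n+1)]^d$ plus $\sum_{a\in\Gamma}(\delta_a-\delta_{a-e_d})$. Then $\Var(g)\lesssim n^d+(Tn)^{d-1}$. Fix finitely many of the edges used above. If $x$ is one of their endpoints and $T$ is large, then $Mg(a+x)=Mf(x)+O(T^{-d})$ for every $a\in\Gamma$. Indeed, the averages agree for $r\le cT$, they equal $1$ for $r$ small, and they are at most $1+O(T^{-d})$ for $r>cT$. Letting $n\to\infty$ and then $T\to\infty$, we see that a bound for $\Var(Mg)/\Var(g)$ would make the series above converge.
\end{proof}

\section{Bounds on the lattice for $\ell_p$ and other round norms.}

\begin{definition}\label{round}
We call $N$ {\em round} if it is $C^1$ away from $0$, and there are $c>0$, $q\ge2$ and $\theta\in(0,1]$ such that
\begin{equation}\label{uc}
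N\left(\frac{u+v}2\right)\le1-c|u-v|^q\qquad\text{if }N(u),N(v)\le1,
\end{equation}
and $|\nabla N(u)-\nabla N(v)|\le c^{-1}|u-v|^\theta$ if $N(u)=N(v)=1$. By homogeneity, the second condition gives
\begin{equation}\label{us}
|\nabla N(u)-\nabla N(v)|\lesssim(|u-v|/|u|)^\theta\qquad\text{for all }u,v\ne0.
\end{equation}
\end{definition}

The $\ell_p$ norm is round for $1<p<\infty$, with $q=\max\{2,p\}$ (cf. \cite{Ha}) and $\theta=\min\{1,p-1\}$.

Let $\tau$ be a random vector with density $\Lambda(u):=\prod_i(1-|u_i|)^+$. We extend functions $g$ on $\Z^d$ to $\R^d$ by multilinear interpolation, $\tilde g:=\sum_yg(y)\Lambda(\cdot-y)$. Then $\|\tilde g\|_1\le\|g\|_{\ell^1}$ and $\|\nabla\tilde g\|_1\le\Var(g)$. If $\Var(g)<\infty$, then $\tilde g$ and $\cM\tilde g$ are bounded and Lipschitz.

\begin{theorem}\label{transfer}
Let $N$ be round, and let $f:\Z^d\to[0,\infty)$ have finite variation. Then
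$$\Var(Mf)\lesssim\Var(f)+\|\nabla\cM\tilde f\|_{L^1(\R^d)}.$$
\end{theorem}

\begin{corollary}\label{main}
Let $N$ be round; for instance, let $N$ be the $\ell_p$ norm, $1<p<\infty$. Then $\Var(Mf)\lesssim\Var(f)$ for every $f:\Z^d\to\R$ of finite variation.
\end{corollary}

\begin{proof}
Since $\Var(|f|)\le\Var(f)$, we may assume that $f\ge0$. Now apply Theorem \ref{transfer}, and Corollary \ref{signed} to $\tilde f$.
\end{proof}

Let us explain the difficulty in Theorem \ref{transfer}. Replacing lattice averages by integrals produces an error whose $\ell^1$ norm can be of order $\Var(f)$ on {\em each} dyadic range of radii. We shall gain a power of the radius by showing that $Mf$ has approximate supporting lines along long segments.

In the next three lemmas $N$ is round, $R\ge R_0$ is a power of $2$, and $R_0$ is a large power of $2$ that depends only on $d$ and $N$. We set
$$k:=q(d+1),\qquad\eta:=R^{-\theta/(2q)},\qquad D:=R^\gamma,\qquad L:=\lceil D^{3k+2}\rceil,$$
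where $\gamma>0$ is fixed so small that
\begin{equation}\label{param}
L^{4d+10}\le\eta^{-1/q}.
\end{equation}
Note that $\eta^{-1/q}\le R^{1/8}$ and $R^{-\theta}\le\eta^4$. We write $\cR:=\{u:R/4\le N(u)\le4R\}$. The measure $\sigma$ on $\{N=1\}$ is the one for which $du=\rho^{d-1}d\rho\,d\sigma(\omega)$ when $u=\rho\omega$. An {\em $n$-block} is a set of the form $a+\{0,\dots,n-1\}^d$ with $a\in n\Z^d$. Two distinct lattice points $y,z$ are {\em tied at $x$} if $y-x,z-x\in\cR$ and
$$|N(y-x)-N(z-x)|\le\min\{\eta|y-z|,L^2\}.$$

\begin{lemma}\label{ties}
{\rm(i)} Let $|e|=1$ and $\lambda>0$. The cone $\Theta=\{u\ne0:|\partial_eN(u)|\le\lambda\}$ satisfies $\sigma(\Theta)\lesssim\lambda^{1/q}$. If $\lambda\ge R^{-\theta}$ and $y\in\R^d$, there are $O(\lambda^{1/q}R^d)$ lattice points $x$ with $y-x\in\Theta\cap\cR$.

{\rm(ii)} Two given lattice points are tied at $O(\eta^{1/q}R^d)$ lattice points $x$.
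\end{lemma}

\begin{proof}
(i) On a line parallel to $e$ and missing the origin, $\partial_eN$ is monotone. So the line meets $\Theta\cap B(0,1)$ in a segment, of length $l\lesssim1$, along which $N$ varies by at most $\lambda l$. By (\ref{uc}) and homogeneity, the value of $N$ at the midpoint is at least $cl^q$ below its maximum on the segment. Thus $l\lesssim\lambda^{1/q}$, and the first claim follows from Fubini's Theorem. By (\ref{us}), the unit cubes about the points $y-x$ lie in the cone with parameter $C\lambda$. This gives the second claim.

(ii) Let $e=(y-z)/|y-z|$; we may assume that $|y-z|\lesssim R$. If $|y-z|\le R^{1-1/(2q)}$, the mean value theorem and (\ref{us}) show that a tie forces $|\partial_eN(y-x)|\lesssim\eta$, so (i) applies.

Suppose $|y-z|>R^{1-1/(2q)}$, and let $h(x):=N(y-x)-N(z-x)$. The unit cubes about the points to be counted lie in
$$X:=\{x\in B(y,5R)\cap B(z,5R):|h(x)|\le2L^2\}.$$
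By convexity $h$ is monotone on lines parallel to $e$, so these meet $X$ in segments. Let $x\in X$. By (\ref{uc}), and since $L^2\le R^{1/8}$, the value of $N$ at the midpoint of $[z-x,y-x]$ is below both endpoint values by at least a constant times $R^{1-q}|y-z|^q\ge R^{1/2}$. Hence $\partial_eN(z-x)\le0$ and $\partial_eN(y-x)\gtrsim R^{-1/2}$, so $|\partial_eh(x)|\gtrsim R^{-1/2}$. It follows that $|X|\lesssim L^2R^{d-1/2}\le\eta^{1/q}R^d$.
\end{proof}

Next we count lattice points near a sphere, away from the places where its normal is almost orthogonal to a short lattice vector. For $j=1,2$, let $\Theta_j$ be the cone of those $u\ne0$ such that $|\nabla N(u)\cdot v|\le jD^{-k}$ for some $v\in\Z^d$ with $0<\|v\|_\infty\le D$. By Lemma \ref{ties} (i), for every $y\in\R^d$ we have
\begin{equation}\label{reson}
\sigma(\Theta_2)\lesssim1/D,\qquad\#\{x\in\Z^d:y-x\in\Theta_2\cap\cR\}\lesssim R^d/D.
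\end{equation}
Also, by (\ref{us}) and (\ref{param}), if $u\in\Theta_1\cap\cR$ then $u+[-1,1]^d\subset\Theta_2$.

\begin{lemma}\label{disc}
Let $P$ be an $L$-block with $P-x\subset\cR$, let $B$ be a ball whose center $x'$ satisfies $|x'-x|\le L$, and set
$$\Delta(P):=\sum_{y\in P}\bigl(\mathbf 1_B(y)-\mathbb P(y+\tau\in B)\bigr).$$
Then $|\Delta(P)|\lesssim L^{d-1}$. If $P-x\not\subset\Theta_1$, then $|\Delta(P)|\lesssim L^{d-1}/D$.
\end{lemma}

\begin{proof}
Pick $y_0\in P$, with $y_0-x\notin\Theta_1$ if possible, and let $p:=\nabla N(y_0-x)$. On the convex hull of $P+[-1,1]^d$, the function $N(y-x')-p\cdot y$ varies by $O(L^2R^{-\theta})$, hence by at most $1/D$. So on this set, $B$ lies between the half spaces $\{p\cdot y\le t\pm1/D\}$, for some $t$. Writing $n(a):=\#\{y\in P:p\cdot y\le t+a\}$, we have
$$n(-1/D)-\mathbb E\,n(1/D-p\cdot\tau)\le\Delta(P)\le n(1/D)-\mathbb E\,n(-1/D-p\cdot\tau).$$
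A slab of bounded width contains $O(L^{d-1})$ points of $P$, which gives the first bound. Since $\mathbb E\tau=0$, for the second it is enough to find $\lambda=O(L^{d-1})$ such that
\begin{equation}\label{linear}
n(a)=n(0)+\lambda a+O(L^{d-1}/D)\qquad\text{for }|a|\lesssim1.
\end{equation}

By the pigeonhole principle, applied to the vectors $(v_1,v_2,0,\dots,0)$ with integer entries in $[0,D]$, there is a $v\in\Z^d$ with $0<\|v\|_\infty\le D$ and $0\le\beta:=p\cdot v\lesssim1/D$. Since $y_0-x\notin\Theta_1$, we have $\beta>D^{-k}$, and $|p_i|>D^{-k}$ for every $i$.

Let $\Sigma:=\{y\in\Z^d:0<p\cdot y-t\le\beta\}$. Then
$$n_j:=n((j+1)\beta)-n(j\beta)=\#\bigl(\Sigma\cap(P-jv)\bigr).$$
The symmetric difference of $P$ and $P-jv$ is covered by $O(|j|DL^{d-2})$ lines parallel to the axes, and each of them meets $\Sigma$ in $O(D^k)$ points. So $|n_j-n_0|\lesssim D^{2k+1}L^{d-2}$ for $|j|\lesssim1/\beta$. Adding up, for these $j$ we get
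$$n(j\beta)-n(0)=jn_0+O(D^{3k+1}L^{d-2})=jn_0+O(L^{d-1}/D).$$
The choice $j=\lceil1/\beta\rceil$ shows that $\lambda:=n_0/\beta\lesssim L^{d-1}$. As $n$ is monotone and $\beta\lesssim1/D$, (\ref{linear}) follows.
\end{proof}

The next lemma is the main step. Let $M_Rf(x)$ and $\cM_R\tilde f(x)$ be the suprema of $Af(x,r)$ and $\cA\tilde f(x,r)$ over $R/2\le r\le3R$. Given a large constant $C_0$, set
$$m_R(x):=R^{-d}\sum_{|y-x|\le C_0R}|\nabla f|(y).$$

\begin{lemma}\label{scale}
Let $f:\Z^d\to\R$. For $x\in\Z^d$, $t\in[0,1]^d$ and $R/2\le r\le3R$,
\begin{equation}\label{crude}
|Af(x,r)-\cA\tilde f(x+t,r)|\lesssim m_R(x).
\end{equation}
Moreover, there is a set $E_R\subset\Z^d$, with $O(R^dD^{-1/2})$ points in each $R$-block, such that the following holds whenever $x\in\Z^d\setminus E_R$ and $R\le r\le2R$. There is a $\xi=\xi(x,r)\in\R^d$ with
\begin{equation}\label{support}
M_Rf(x+s)\ge Af(x,r)+\xi\cdot s-CD^{-1/2}m_R(x)\qquad\text{for }|s|\le L,
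\end{equation}
and for every $t\in[0,1]^d$,
\begin{equation}\label{mid}
2\cA\tilde f(x+t,r)\le M_Rf(x)+\cM_R\tilde f(x+2t)+CD^{-1/2}m_R(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix an $R$-block $Q$. For $x\in Q$, the assertions only involve the values of $f$ on a cube $Q'\supset Q$ of side $O(R)$. They are unchanged if we add a constant to $f$, or multiply $f$ by a positive number. Subtract from $f$ its average over $3Q'$, and multiply by a cutoff with Lipschitz constant $O(1/R)$, equal to $1$ on $Q'$ and supported in $2Q'$. Then divide by $\sum_{3Q'}|\nabla f|$, which is at most $R^dm_R(x)$ if $C_0$ is large (if this sum vanishes, there is nothing to prove). By the Poincar\'e inequality, we may therefore assume that $f$ is finitely supported, that
$$\|f\|_{\ell^1}\lesssim R,\qquad\Var(f)\lesssim1,$$
and prove the lemma on $Q$ with $R^{-d}$ in place of $m_R(x)$. For a function $g$ on $\Z^d$ we write
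$$S_g(x,r):=\sum_{y\in B(x,r)\cap\Z^d}g(y),\qquad U_g(x,r):=\int_{B(x,r)}\tilde g=\mathbb E\,S_g(x+\tau,r).$$

{\em Step 1: Sums over shells.} Let $G$ be Lipschitz, let $\Theta$ be a measurable cone, and let $R/4\le\rho\le4R$. Integration along rays gives
\begin{equation}\label{trace}
\rho^{d-1}\int_\Theta|G(x+\rho\omega)|\,d\sigma(\omega)\lesssim\int_{\Theta\cap\cR}\bigl(|\nabla G|+|G|/R\bigr)(x+u)\,du.
\end{equation}
Take as $G$ the extension of $|f|$, and let $J(x)$ be the right hand side when $\Theta=\Theta_2$. Since $|f(y)|\lesssim\int_{y+[-1/2,1/2]^d}G$, for $R/2\le r\le3R$ and $1\le a\le L^2$ we get
\begin{equation}\label{shell}
\sum_{|N(y-x)-r|\le a}|f(y)|\lesssim a,\qquad\sum_{\substack{|N(y-x)-r|\le a\\ y-x\in\Theta_1}}|f(y)|\lesssim aJ(x).
\end{equation}
In particular, $S_f(x,r)-U_f(x+t,r)=O(1)$. Both terms are $O(R)$, and the number of lattice points in $B(x,r)$ is $|B(x,r)|+O(R^{d-1})$, so (\ref{crude}) follows.

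{\em Step 2: The exceptional set.} Let
$$w(y):=\sum_{\|y'-y\|_\infty\le L^2}|\nabla f|(y'),\qquad\Pi(x):=\sum_{y,z\text{ tied at }x}w(y)w(z).$$
Then $\|w\|_{\ell^1}\lesssim L^{2d}$, and $w(y)$ bounds the oscillation of $f$ on $y+[-L^2,L^2]^d$. By Lemma \ref{ties} (ii) and (\ref{param}), $\sum_x\Pi(x)\lesssim L^{-10}R^d$. By (\ref{reson}), $\sum_xJ(x)\lesssim R^d/D$. Hence the set
$$E_R\cap Q:=\{x\in Q:\Pi(x)>L^{-8}\text{ or }J(x)>D^{-1/2}\}$$
has $O(R^dD^{-1/2})$ points. From now on we fix $x\in Q\setminus E_R$ and $r\in[R,2R]$.

Every nonempty set $Y$ of lattice points contains a point $z$ such that
\begin{equation}\label{pigeon}
\sum_{y\in Y\text{ tied with }z\text{ at }x}w(y)\le L^{-4}.
\end{equation}
This is clear if $\sum_Yw\le L^{-4}$. Otherwise, the average of the left hand side over $z\in Y$, with weights $w(z)$, is at most $L^4\Pi(x)\le L^{-4}$.

We apply this to the shell $Y:=\{y\in\Z^d:|N(y-x)-r|\le L^2/2\}$. With the resulting $z$, set
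$$Z:=\{y\in Y:|y-z|<L^2/\eta\},\qquad p:=\nabla N(z-x).$$
Every point of $Y\setminus Z$ is tied with $z$. Using also (\ref{us}), we have
\begin{equation}\label{cluster}
\sum_{Y\setminus Z}w\le L^{-4},\qquad|\nabla N(y-x)-p|\lesssim L^2\eta^3\quad\text{if }|y-z|\le2L^2/\eta.
\end{equation}
We shall compare the balls $B(x+s,\rho-p\cdot s)$, where $|s|\le L$ and $|\rho-r|\le L$. As $s$ varies, their boundaries hardly move near $z$. Write $f=g+b$, where $g$ is obtained by averaging $f$ over each $L$-block. Then $\|g\|_{\ell^1}\lesssim R$, $\Var(g)\le\Var(f)\lesssim1$ and $|b|\le w$.

{\em Step 3: The integrals.} Let $h$ be either $f$ or $g$, and let $r':=\rho-p\cdot s$. The gradient of $s\mapsto U_h(x+s,\rho-p\cdot s)$ is
$$(r')^{d-1}\int\tilde h(x+s+r'\omega)\bigl(\nabla N(\omega)-p\bigr)\,d\sigma(\omega).$$
Let $\xi_h$ be its value when $s=0$ and $\rho=r$. By (\ref{trace}), replacing the factor $(r')^{d-1}$ by $r^{d-1}$ costs $O(L/R)$. Let $y\in Y$ be a lattice point nearest to $x+r\omega$. Then $|\tilde h(x+s+r'\omega)-\tilde h(x+r\omega)|\le w(y)$, since both numbers are convex combinations of values of $f$ within $O(L)$ of $y$. Each $y$ arises from a set of directions of measure $O(R^{1-d})$. So by (\ref{cluster}) and (\ref{param}), the gradient differs from $\xi_h$ by
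$$O\bigl(L/R+L^{-4}+L^{2d+2}\eta^3\bigr)=O(L^{-4}).$$
Therefore
\begin{equation}\label{Ulin}
U_h(x+s,\rho-p\cdot s)=U_h(x,\rho)+\xi_h\cdot s+O(L^{-3}).
\end{equation}
The same argument works for $|\rho-r|\le2L$. Note also that $|\partial_\rho U_h(x,\rho)|\lesssim1$, by (\ref{trace}).

{\em Step 4: The sums of $g$.} Let $B=B(x',r')$, with $|x'-x|\le L$ and $|r'-r|\lesssim L$.In the notation of Lemma \ref{disc}, $S_g(x',r')-U_g(x',r')=\sum_Pg|_P\,\Delta(P)$. Only blocks contained in $\{|N(\cdot-x)-r|\le CL\}$ contribute, and $L^d\,|g|_P|\le\sum_P|f|$. By Lemma \ref{disc} and (\ref{shell}),
\begin{equation}\label{Sg}
|S_g(x',r')-U_g(x',r')|\lesssim1/D+J(x)\lesssim D^{-1/2}.
\end{equation}
By (\ref{reson}), that shell contains $O(LR^{d-1}/D)$ lattice points $y$ with $y-x\in\Theta_1$. So in the same way,
\begin{equation}\label{count}
\#(B\cap\Z^d)-|B|=\sum_P\Delta(P)=O(R^{d-1}/D).
\end{equation}

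{\em Step 5: The sums of $b$.} Let $|s|,|s'|\le L$ and $|\rho-r|\le L$. We claim that for a suitable choice of $\rho'=\rho\pm\eta/4$,
\begin{equation}\label{Sb}
|S_b(x+s',\rho'-p\cdot s')-S_b(x+s,\rho-p\cdot s)|\le2L^{-4}.
\end{equation}
With $N_s(y):=N(y-x-s)+p\cdot s$, the two balls are $\{N_{s'}\le\rho'\}$ and $\{N_s\le\rho\}$. They contain the same lattice points outside $Y$, and $Y\setminus Z$ contributes at most $L^{-4}$. On $Z$, (\ref{cluster}) shows that $N_s$ and $N_{s'}$ differ from $N_0$ by $O(L^3\eta^3)$, hence by at most $\eta/10$. So inside $Z$ the balls can differ only on
$$Z':=\{y\in Z:|N_0(y)-\rho|\le\eta/2\}.$$
Any two points of $Z'$ are tied. If $Z'$ is not empty, then by (\ref{pigeon}) there is a $z'\in Z'$ such that $\sum_{Z'\setminus\{z'\}}w\le L^{-4}$. Choose the plus sign if $N_s(z')\le\rho$, and the minus sign otherwise. Then $z'$ belongs to both balls or to neither, and (\ref{Sb}) follows.

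{\em Step 6: The averages.} Let $U:=U_f(x,r)=O(R)$. For $x',r'$ as in Step 4, both $S_f(x',r')$ and $U_f(x',r')$ equal $U+O(L)$, by (\ref{shell}). Using (\ref{count}) and expanding $(r/r')^d$, we find that
\begin{equation}\label{divide}
\begin{aligned}
|B(x,r)|\,Af(x',r')&=S_f(x',r')-d\,(r'-r)U/r+O(1/D),\\
|B(x,r)|\,\cA\tilde f(x',r')&=U_f(x',r')-d\,(r'-r)U/r+O(1/D).
\end{aligned}
\end{equation}
Write $\approx$ for equality up to $O(R^{-d}D^{-1/2})$. By (\ref{Ulin}), (\ref{Sg}), (\ref{Sb}) and (\ref{divide}), there are vectors $\xi,\xi'$, depending only on $x$ and $r$, such that for $s,s',\rho,\rho'$ as in Step 5,
\begin{align}
Af(x+s',\rho'-p\cdot s')&\approx Af(x+s,\rho-p\cdot s)+\xi\cdot(s'-s),\label{Adis}\\
\cA\tilde f(x+s,\rho-p\cdot s)&\approx\cA\tilde f(x,\rho)+\xi'\cdot s.\label{Acon}
\end{align}
The case $s=0$, $\rho=r$ of (\ref{Adis}) gives (\ref{support}). Next let $\rho:=r+p\cdot t$. Applying (\ref{Acon}) with $s=t$ and with $s=2t$, we get
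$$2\cA\tilde f(x+t,r)\approx\cA\tilde f(x,\rho)+\cA\tilde f(x+2t,r-p\cdot t).$$
By (\ref{count}), $\cA\tilde f(x,\rho)\approx\mathbb E\,Af(x+\tau,\rho)$. By (\ref{Adis}), with $s=\tau$, $s'=0$ and $\rho+p\cdot\tau$ in place of $\rho$,
$$Af(x+\tau,\rho)\le M_Rf(x)+\xi\cdot\tau+O(R^{-d}D^{-1/2}).$$
Since $\mathbb E\tau=0$, (\ref{mid}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Recall that $D$ and $L$ grow like positive powers of $R$. For a large constant $C$, set
$$\varepsilon(x):=Cm_{R_0}(x)+C\sum_{R\ge R_0}\bigl(D^{-1/2}+\mathbf 1_{E_R}(x)\bigr)m_R(x).$$
We have $\sum_xm_R(x)\lesssim\Var(f)$ and $\sum_{x\in E_R}m_R(x)\lesssim D^{-1/2}\Var(f)$, so $\|\varepsilon\|_{\ell^1}\lesssim\Var(f)$. Call a pair $(x,r)$ {\em good} if $R\le r\le2R$ and $x\notin E_R$ for some $R\ge R_0$. If $(x,r)$ is not good, then
\begin{equation}\label{bad}
|Af(x,r)-\cA\tilde f(x+t,r)|\le\varepsilon(x)\qquad\text{for }t\in[0,1]^d.
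\end{equation}
This follows from (\ref{crude}) if $r\ge R_0$. If $r<R_0$, both terms are averages of values of $f$ within $O(R_0)$ of $x$.

Write $\Phi:=\cM\tilde f$, and for $x\in\Z^d$ let $G(x):=\int_{[0,1]^d}\Phi(x+t)\,dt$. Then $\Var(G)\lesssim\|\nabla\Phi\|_1$. First we show that $G$ is essentially below $Mf$. Use (\ref{mid}) for good pairs and (\ref{bad}) for the others, and take the supremum over $r$. This yields
$$\Phi(x+t)\le\max\Bigl\{Mf(x),\ \tfrac12Mf(x)+\tfrac12\Phi(x+2t)\Bigr\}+\varepsilon(x),$$
so $\Phi(x+t)-Mf(x)\le|\Phi(x+2t)-\Phi(x+t)|+2\varepsilon(x)$. The integral in $t$ of the first term on the right is $O(\int_{x+[0,2]^d}|\nabla\Phi|)$. Thus
\begin{equation}\label{below}
\|(G-Mf)^+\|_{\ell^1}\lesssim\|\nabla\Phi\|_1+\Var(f).
\end{equation}

Next we raise $G$ up to $Mf$. Fix $i$, and let $\Var_i$ denote the part of the variation due to edges in the direction $e_i$. For each $R\ge R_0$, split every lattice line in this direction into segments $I$ of $L$ consecutive points. For $y\in I$, let
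$$\varphi_{R,I}(y):=\sup_{x\in I\setminus E_R,\ R\le r\le2R}\bigl\{Af(x,r)+\xi(x,r)\cdot(y-x)-CD^{-1/2}m_R(x)\bigr\},$$
with $C$ as in (\ref{support}), and let $\varphi_{R,I}:=-\infty$ off $I$. Segments contained in $E_R$ are discarded. By (\ref{support}) and (\ref{crude}),
\begin{equation}\label{phi}
\varphi_{R,I}\le M_Rf\le\min\{Mf,\ G+O(m_R)\}.
\end{equation}
Let $H$ be the supremum of $G$ and all the functions $\varphi_{R,I}$. Taking $y=x$ for good pairs, and using (\ref{bad}) for the others, we see that $Mf-\varepsilon\le H\le\max\{G,Mf\}$. Hence by (\ref{below}),
\begin{equation}\label{close}
\Var_i(Mf-H)\le2\|Mf-H\|_{\ell^1}\lesssim\|\nabla\Phi\|_1+\Var(f).
\end{equation}

It remains to bound $\Var_i(H)$. Let $\varphi$ be convex on a segment $I$ with endpoints $a,b$, and equal to $-\infty$ elsewhere. Then for every real function $G'$,
\begin{equation}\label{raise}
\Var_i(\max\{G',\varphi\})\le\Var_i(G')+2(\varphi-G')^+(a)+2(\varphi-G')^+(b).
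\end{equation}
Indeed, the variation of $G'$ along a line is the integral in $\lambda$ of the number of boundary edges of $\{G'>\lambda\}$. The set $\{\varphi>\lambda\}$ consists of at most two segments, each containing an endpoint of $I$. Adding a segment to $\{G'>\lambda\}$ increases the number of boundary edges by at most two, and does not increase it if the two sets meet. So an increase due to the segment containing $a$ requires $G'(a)\le\lambda<\varphi(a)$, and likewise for $b$.

Each $\varphi_{R,I}$ is convex on $I$. Add these functions to $G$ one at a time, and use (\ref{raise}), (\ref{phi}) and Fatou's Lemma. A ball of radius $O(R)$ contains $O(R^d/L)$ endpoints of segments associated to $R$, so
$$\Var_i(H)\le\Var_i(G)+C\sum_{R\ge R_0}\ \sum_{\text{endpoints }a}m_R(a)\lesssim\|\nabla\Phi\|_1+\sum_{R\ge R_0}\frac{\Var(f)}L.$$
The last series is $O(\Var(f))$. Together with (\ref{close}), this proves the theorem.
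\end{proof}

We finish this section with two cases that the preceding results leave open.

\vskip .2cm

{\bf Question 1.} Does Corollary \ref{main} hold for the $\ell_1$ and $\ell_\infty$ norms? Here all normals are rational, so Lemma \ref{disc} yields no gain.

\vskip .2cm

{\bf Question 2.} Does it hold for every norm when $d=2$? The construction in Theorem \ref{counter} needs three dimensions.

\section{Local results on arbitrary domains.}

In this section balls are euclidean, and $\Omega$ is a proper open subset of $\R^d$. Let $\delta(x):=\operatorname{dist}(x,\Omega^c)$ and
$$M_\Omega f(x):=\sup_{0<r<\delta(x)}\cA|f|(x,r).$$
At almost every $x\in\Omega$, $\delta$ is differentiable. At such points there is a unique nearest point $b(x)\in\Omega^c$, and $\nabla\delta(x)=(x-b(x))/\delta(x)$.

Radii much smaller than $\delta(x)$ can be handled by the global theorem. The problem is that a point close to $\partial\Omega$ may belong to balls with $r$ comparable to $\delta(x)$ on arbitrarily many scales. Moving these balls so that they stay fixed near $b(x)$ produces the weight in the next lemma. The use of affine variations to compute the gradient of a maximal function is due to Luiro \cite{Lu}. This weight, and the set $V$ below, appear in the work of Ramos, Saari and Weigt \cite{RSW} on local fractional maximal functions.

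\begin{lemma}\label{voronoi}
Let $y\in\Omega$ and $V:=\{x\in\Omega:|x-y|<\delta(x)\}$. Then
$$\int_V\frac{|y-b(x)|}{\delta(x)^{d+1}}\,dx\le C_d.$$
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $\delta(0)=1$. On $V$ we have $\max\{|x|,1/2\}\le\delta(x)\le|x|+1$ and $|b(x)|\le2\delta(x)$, so the region $|x|\le1$ contributes $O(1)$. The set $V$ is convex, being an intersection of half spaces. Given a unit vector $\omega$, let $T:=\sup\{t:t\omega\in V\}\le\infty$. For $1\le t<T$ and $b=b(t\omega)$,
$$|b|^2-2t\,\omega\cdot b=\delta(t\omega)^2-t^2\le3t.$$
For $0<t'<T$ we have $|b-t'\omega|>t'$, so $2\omega\cdot b\le|b|^2/T$. Hence $|b|^2(1-t/T)\le3t$. In polar coordinates, the ray contributes at most
$$\sqrt3\int_1^Tt^{-3/2}(1-t/T)^{-1/2}\,dt,$$
which is bounded uniformly in $T$.
\end{proof}

\begin{theorem}\label{local}
Let $\Omega$ be a proper open subset of $\R^d$, and let $f\in W^{1,1}(\Omega)$. Then $M_\Omega f\in W^{1,1}_{loc}(\Omega)$ and
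$$\|\nabla M_\Omega f\|_{L^1(\Omega)}\le C_d\|\nabla f\|_{L^1(\Omega)}.$$
\end{theorem}

\begin{proof}
We may assume that $f\ge0$. Let $\kappa_0:=1/200$, $a_\kappa(x):=\cA f(x,\kappa\delta(x))$, and $\Psi:=\max_{\kappa_0\le\kappa\le1}a_\kappa$. By continuity in $\kappa$, $\Psi\le M_\Omega f$. For $r<\delta(x)$, the derivatives of $\cA f(x,r)$ in $x$ and in $r$ are
$$X:=\frac1{|B|}\int_B\nabla f(y)\,dy,\qquad Y:=\frac1{|B|}\int_B\nabla f(y)\cdot\frac{y-x}r\,dy,$$
where $B=B(x,r)$. Both are continuous on $\{0<r\le\delta(x)\}$. Integrating along segments, and letting $\kappa\uparrow1$ in the endpoint case, we see that the functions $a_\kappa$ are locally Lipschitz, uniformly in $\kappa\in[\kappa_0,1]$. We also get $\nabla a_\kappa=X+\kappa Y\nabla\delta$ wherever $\delta$ is differentiable. In particular, $\Psi$ is locally Lipschitz.

Let $x$ be a point where $\Psi(x)=M_\Omega f(x)$, and where $\Psi$ and $\delta$ are differentiable. Let $\kappa$ be a maximizer, $r=\kappa\delta(x)$ and $e=\nabla\delta(x)$. Then $\nabla\Psi(x)=\nabla a_\kappa(x)$. If $\kappa<1$ then $Y=0$, so in every case $\nabla\Psi(x)=X+Ye$. Given a unit vector $v$, let $Tu:=(e\cdot u)v-(v\cdot u)e$. The field $T(y-x)$ is divergence free and tangent to $\partial B$, so $\int_B\nabla f(y)\cdot T(y-x)\,dy=0$. Set $S:=(v\cdot e)\operatorname{Id}+T$ and $z:=x-re$. Since $Se=v$,
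$$v\cdot\nabla\Psi(x)=\frac1{|B|}\int_B\nabla f(y)\cdot\frac{S(y-z)}r\,dy.$$
Now $z$ is the point of $B$ nearest to $b(x)$, so $|y-z|\le2|y-b(x)|$ on $B$. As $r\ge\kappa_0\delta(x)$, Fubini's Theorem and Lemma \ref{voronoi} give
\begin{equation}\label{far}
\int_{\{\Psi=M_\Omega f\}}|\nabla\Psi|\lesssim\int_\Omega\int_{B(x,\delta(x))}|\nabla f(y)|\frac{|y-b(x)|}{\delta(x)^{d+1}}\,dy\,dx\lesssim\int_\Omega|\nabla f|.
\end{equation}

To deal with the small radii, cover $\Omega$ by countably many open Whitney balls $W$, with center $x_0$ and radius $\rho=\delta(x_0)/100$, such that the balls $10W$ have bounded overlap. Fix one of them. Let $c$ and $o$ be the averages of $f$ and of $|f-c|$ over $10W$. Choose cutoffs $0\le\chi,\psi\le1$ with gradients $O(1/\rho)$, where $\chi=1$ on $4W$, $\chi=0$ off $5W$, $\psi=0$ on $2W$ and $\psi=1$ off $\frac52W$. Set
$$F:=c+\chi\,(f-c)-12\cdot10^d\,o\,\psi.$$
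Up to an additive constant, $F$ is a compactly supported $W^{1,1}$ function which is bounded below. By Corollary \ref{signed} and the Poincar\'e inequality,
\begin{equation}\label{near}
\|\nabla\cM^\natural F\|_1\lesssim\|\nabla F\|_1\lesssim\int_{10W}|\nabla f|.
\end{equation}
Let $x\in W$, so that $\kappa_0\delta(x)<\rho$. If $r<\kappa_0\delta(x)$, then $\cA F(x,r)=\cA f(x,r)$. If $\kappa_0\delta(x)\le r\le3\rho$, then $\cA F(x,r)\le\cA f(x,r)\le\Psi(x)$. If $r>3\rho$, the average of $\psi$ over $B(x,r)$ is at least $1/6$, so
$$\cA F(x,r)\le c+10^do-2\cdot10^do\le\cA f(x,\rho)\le\Psi(x).$$
Therefore $M_\Omega f=\max\{\cM^\natural F,\Psi\}$ on $W$. It follows that $M_\Omega f\in W^{1,1}(W)$, and that almost everywhere on $W$,
$$|\nabla M_\Omega f|\le|\nabla\cM^\natural F|+|\nabla\Psi|\,\mathbf 1_{\{\Psi=M_\Omega f\}}.$$
To finish, integrate, sum over $W$, and use (\ref{far}) and (\ref{near}).
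\end{proof}

\end{document}
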